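\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mg}{\mathfrak{g}}
\renewcommand{\mp}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Infinitesimal rigidity for $SO(4)$]{A short proof of infinitesimal rigidity for nonnegatively curved metrics on $SO(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Tapp's two rigidity theorems for paths of left-invariant metrics on $SO(4)$ that start at a bi-invariant metric and are infinitesimally nonnegatively curved. The first follows, under a weaker hypothesis, by summing the third variation of curvature over an orthonormal basis. The second then reduces to finding an eigenvector of a $3\times 3$ matrix in a given subspace.
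\end{abstract}

\maketitle

\section{Introduction}
Which left-invariant metrics on a compact Lie group have nonnegative sectional curvature? For $SO(3)$ and $U(2)$ the answer was found in~\cite{B}. For $SO(4)$, Tapp~\cite{T} studied the directions $\Psi$ in which one can leave a bi-invariant metric without creating negative curvature to third order. He proved that if $\Psi$ has an eigenvector in a simple factor of $so(4)$, then it generates product metrics or metrics coming from a torus action. He also proved that every such direction, with or without such an eigenvector, has a block normal form. Huizenga~\cite{H} transferred these results from directions to metrics, and both works were published in the joint paper~\cite{HT}.

The original argument has three stages. It first treats the case in which the lowest eigenspace of $\Psi$ meets a simple factor. It then finds an invariant abelian subalgebra, and hence the normal form, by an indirect argument using the hairy ball theorem and a long calculation in an adapted basis. The last stage, due to Vukmirovic and Madden, deduces the first theorem from the normal form by evaluating the third variation on more than a dozen test planes.

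We prove the two theorems in the opposite order. If the block of $\Psi$ that couples the two factors is not invertible, then the third variations of the mixed coordinate planes add up to zero, so they all vanish. A weighted sum of them is a sum of squares, and this gives the first theorem. (The first step is in the spirit of Berger's averaging argument for variations of product metrics~\cite{Be}.) The invariant abelian subalgebra is then obtained by projecting the lowest eigenspace to one factor.

Sections 2 and 3 contain material from~\cite{T}, which we reprove so as to depend only on the standard curvature formulas of P\"uttmann and O'Neill. The new arguments are in Section 4.

\section{Curvature variation formulas}
Fix any bi-invariant metric $h_0=\lb\cdot,\cdot\rb$ on a compact Lie group $G$ with Lie algebra $\mg$. P\"uttmann~\cite{P} showed that the unnormalized sectional curvature of a left-invariant metric $\lb\Phi\,\cdot,\cdot\rb$ is
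\begin{equation}\label{put}
\begin{split}
k(Z_1,Z_2)={}&\tfrac12\lb[\Phi Z_1,Z_2]+[Z_1,\Phi Z_2],[Z_1,Z_2]\rb
-\tfrac34\lb\Phi[Z_1,Z_2],[Z_1,Z_2]\rb\\
&+\lb B_{12},\Phi^{-1}B_{12}\rb-\lb B_{11},\Phi^{-1}B_{22}\rb,
\end{split}
\end{equation}
where $B_{ij}=\frac12([Z_i,\Phi Z_j]+[Z_j,\Phi Z_i])$.

A self-adjoint map $\Psi:\mg\to\mg$ determines, for small $t$, the \emph{inverse-linear} path of metrics $h_t=\lb\Phi_t\,\cdot,\cdot\rb$, where $\Phi_t=(I-t\Psi)^{-1}$. Given $X,Y\in\mg$, write $\kappa(t)$ for the unnormalized $h_t$-curvature of the pair $\Phi_t^{-1}X,\Phi_t^{-1}Y$. The following formula is \cite[Lemma 2.2]{T}; we derive it as in~\cite{H}.

\begin{lem}\label{third}
Let $[X,Y]=0$, and put $u=[\Psi X,Y]$, $v=[X,\Psi Y]$ and $w=[\Psi X,\Psi Y]$. Then $\kappa(t)=\delta(X,Y)\,t^3+O(t^4)$, where
$$\delta(X,Y)=\lb u+v,w\rb-\lb\Psi u,u\rb-\lb\Psi u,v\rb-\lb\Psi v,v\rb+\lb[\Psi X,X],\Psi[\Psi Y,Y]\rb.$$
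\end{lem}

\begin{proof}
Take $\Phi=\Phi_t$, $Z_1=X-t\Psi X$ and $Z_2=Y-t\Psi Y$ in~\eqref{put}. Then
\begin{gather*}
[\Phi Z_1,Z_2]+[Z_1,\Phi Z_2]=-t(u+v),\qquad [Z_1,Z_2]=-t(u+v)+t^2w,\\
B_{12}=\tfrac t2(v-u),\qquad B_{11}=-t[\Psi X,X],\qquad B_{22}=-t[\Psi Y,Y].
\end{gather*}
Since $\Phi_t=I+t\Psi+O(t^2)$, the expansion of $\kappa$ begins with $t^2$ times
$$-\lb u,v\rb-\lb[\Psi X,X],[\Psi Y,Y]\rb=\lb\ad_Y\Psi X,\ad_X\Psi Y\rb-\lb\ad_X\Psi X,\ad_Y\Psi Y\rb.$$
This is zero, because $\ad_X$ and $\ad_Y$ are skew-adjoint and commute. The coefficient of $t^3$ is
$$\lb u+v,w\rb-\tfrac34\lb\Psi(u+v),u+v\rb-\tfrac14\lb\Psi(u-v),u-v\rb+\lb[\Psi X,X],\Psi[\Psi Y,Y]\rb,$$
which equals $\delta(X,Y)$.
\end{proof}

\begin{definition}
Following~\cite{T}, $\Psi$ is \emph{infinitesimally nonnegative} if, for every commuting pair $X,Y$, the function $\kappa$ is nonnegative on some interval $[0,\epsilon)$.
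\end{definition}

By Lemma~\ref{third}, such a map satisfies
\begin{equation}\label{hyp}
\delta(X,Y)\geq0\quad\text{whenever }[X,Y]=0,
\end{equation}
and this is the only property we will use. Let $a_0$ be the least eigenvalue of $\Psi$, and $\mp_0$ its eigenspace. The next statement is \cite[Lemma 2.7]{T}.

\begin{lem}\label{low}
Suppose that \eqref{hyp} holds. Then $[X,\Psi Y]\in\mp_0$ for every $X\in\mp_0$ and every $Y$ commuting with $X$.
\end{lem}

\begin{proof}
Here $u=0$, $w=a_0v$ and $[\Psi X,X]=0$, so $0\leq\delta(X,Y)=-\lb(\Psi-a_0I)v,v\rb$. As $\Psi-a_0I$ is positive semidefinite, $v$ lies in its kernel.
\end{proof}

\section{Known examples on $SO(4)$}
From now on $G=SO(4)$, so $\mg=\mg_1\oplus\mg_2$ is an orthogonal sum of two copies of $so(3)$. On each factor the bracket is a non-zero constant times the cross product. A vector is \emph{singular} if it lies in $\mg_1$ or $\mg_2$. A subspace $\spn\{x,y\}$ with $0\neq x\in\mg_1$ and $0\neq y\in\mg_2$ is an abelian subalgebra, which we call a \emph{mixed plane}.

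We say that $\Psi$ is a \emph{product} if it preserves $\mg_1$ and $\mg_2$. We say that it has \emph{torus form} if there are orthonormal bases $\{A_i\}$ of $\mg_1$ and $\{B_i\}$ of $\mg_2$ such that, in the basis $\{A_1,A_2,A_3,B_1,B_2,B_3\}$,
\begin{equation}\label{torus}
\Psi=\begin{pmatrix}
c&0&0&0&0&0\\
0&c&0&0&0&0\\
0&0&a_1&a_3&0&0\\
0&0&a_3&a_2&0&0\\
0&0&0&0&d&0\\
0&0&0&0&0&d
\end{pmatrix}.
\end{equation}
These are two of the three families in \cite[Section 3]{T}. The remaining one, which comes from an action of $S^3$, will not be needed.

\begin{lem}\label{known}
If $\Psi$ is a product or has torus form, then $\mg$ is a direct sum of three $\Psi$-invariant mixed planes, and $h_t$ has nonnegative curvature for small $t$.
\end{lem}

\begin{proof}
For a product, pair the vectors of an eigenbasis of $\mg_1$ with those of an eigenbasis of $\mg_2$. For small $t$, the metric $h_t$ is locally a product of two nearly round, hence positively curved, metrics on $S^3$.

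For~\eqref{torus}, the three planes are $\spn\{A_1,B_2\}$, $\spn\{A_2,B_3\}$ and $\tau=\spn\{A_3,B_1\}$. We obtain $h_t$ by Cheeger's construction~\cite{C}. The matrix $\Phi_t$ again has the shape~\eqref{torus}, with scalars $c_t,d_t$ in place of $c,d$. Let $\tilde h_t$ be the metric with matrix
$$\tilde\Phi_t=\operatorname{diag}(c_t,c_t,rc_t,rd_t,d_t,d_t),$$
where $r>1$ is fixed so close to $1$ that both Berger factors are positively curved. The torus $T^2=\exp\tau$ acts isometrically on $(G,\tilde h_t)$ by right translations. The map $(\Phi_t|_\tau)^{-1}-(\tilde\Phi_t|_\tau)^{-1}$ is positive definite at $t=0$, hence for small $t$, so its inverse defines a flat metric $g_t$ on $T^2$. Multiplication $(G,\tilde h_t)\times(T^2,g_t)\to G$ is a Riemannian submersion onto a left-invariant metric. The matrix of that metric agrees with $\tilde\Phi_t$ on $\tau^\perp$, while on $\tau$ the inverse matrices of $\tilde h_t$ and $g_t$ add. So it is $h_t$, which has nonnegative curvature by O'Neill's formula~\cite{O}.
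\end{proof}

\section{Infinitesimal rigidity for $SO(4)$}
Throughout this section $\Psi$ is self-adjoint and satisfies~\eqref{hyp}; in particular, it may be any infinitesimally nonnegative map. For $x\in\mg_1$ and $y\in\mg_2$, write
$$\Psi x=Px+Cx,\qquad \Psi y=C^*y+Qy,$$
where $P:\mg_1\to\mg_1$ and $Q:\mg_2\to\mg_2$ are self-adjoint and $C:\mg_1\to\mg_2$. A singular eigenvector of $\Psi$ lies in $\ker C$ or $\ker C^*$. The following theorem therefore contains \cite[Theorem 4.1]{T}.

\begin{theorem}\label{Th1}
Suppose that $\Psi$ has a non-zero singular eigenvector or, more generally, that $C$ is not invertible. Then $\Psi$ is a product or has torus form. Consequently, for small $t$, the metric $h_t$ is one of the nonnegatively curved examples of Section 3.
\end{theorem}

The second result is \cite[Theorem 4.2]{T}. It makes no assumption on $C$.

\begin{theorem}\label{Th2}
One can choose orthonormal bases $\{A_i\}$ of $\mg_1$ and $\{B_i\}$ of $\mg_2$ so that, in the basis $\{A_1,B_1,A_2,B_2,A_3,B_3\}$,
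$$\Psi=\begin{pmatrix}
a_1&a_3&0&0&0&0\\
a_3&a_2&0&0&0&0\\
0&0&b_1&b_3&\lambda&0\\
0&0&b_3&b_2&0&\mu\\
0&0&\lambda&0&c_1&c_3\\
0&0&0&\mu&c_3&c_2
\end{pmatrix}.$$
\end{theorem}

We start by writing $\delta$ in terms of the blocks. For a self-adjoint map $S$ of one factor, and vectors $x,z$ in that factor, set
$$F_S(x,z)=\lb[x,z],[Sx,z]-S[x,z]\rb.$$
If $\{e_i\}$ is an orthonormal eigenbasis of $S$ with eigenvalues $s_i$, then
\begin{equation}\label{F}
F_S(e_i,z)=\sum_k(s_i-s_k)\lb[e_i,e_k],z\rb^2.
\end{equation}
The summand is antisymmetric in $i$ and $k$, so the quadratic form $F_S(\cdot,z)$ has trace zero.

For the commuting pair $x\in\mg_1$, $y\in\mg_2$, the vectors in Lemma~\ref{third} are $u=[Cx,y]$, $v=[x,C^*y]$ and $w=[Px,C^*y]+[Cx,Qy]$. Hence
\begin{equation}\label{block}
\begin{split}
\delta(x,y)={}&F_P(x,C^*y)+F_Q(y,Cx)\\
&+\lb C[Px,x],[Qy,y]\rb-\lb C[x,C^*y],[Cx,y]\rb.
\end{split}
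\end{equation}

\begin{lem}\label{sum}
If $C$ has rank one, then $P$ is scalar on $\ker C$ and $Q$ is scalar on $\ker C^*$. If $C$ has rank two, then $P$ and $Q$ are scalar.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $P$. Let $\{e_i\}$ be an orthonormal eigenbasis of $P$ with eigenvalues $p_i$, and let $\{f_j\}$ be an orthonormal basis of $\mg_2$ with $C^*f_3=0$. Put
$$\sigma_i=\sum_j\delta(e_i,f_j)\geq0.$$
Only the first term of~\eqref{block} contributes to $\sigma_i$. The second sums to the trace of $F_Q(\cdot,Ce_i)$, which is zero. The third vanishes because $[Pe_i,e_i]=0$. The fourth vanishes for $j=3$ because $C^*f_3=0$. It vanishes for $j=1,2$ because $Ce_i$ and $f_j$ then lie in $f_3^\perp$, so that $[Ce_i,f_j]$ is a multiple of $f_3$ and is orthogonal to the image of $C$. Thus~\eqref{F} gives
$$\sigma_i=\sum_k(p_i-p_k)\,|C[e_i,e_k]|^2.$$
By antisymmetry $\sum_i\sigma_i=0$, so every $\sigma_i$ is zero. Therefore
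$$0=\sum_ip_i\sigma_i=\sum_{i<k}(p_i-p_k)^2\,|C[e_i,e_k]|^2.$$
In other words, if $\{i,k,l\}=\{1,2,3\}$ and $Ce_l\neq0$, then $p_i=p_k$. If $Ce_l\neq0$ for two values of $l$, as must happen in rank two, then $P$ is scalar. If $Ce_l\neq0$ for just one value, then $\ker C=\spn\{e_i,e_k\}$, and $P$ is scalar on this plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
If $C=0$, then $\Psi$ is a product. If $C$ has rank one, then by Lemma~\ref{sum} the map $\Psi$ is scalar on each of the planes $\ker C\subset\mg_1$ and $\ker C^*\subset\mg_2$. Choosing $A_1,A_2$ in the first and $B_2,B_3$ in the second gives~\eqref{torus}. In both cases Lemma~\ref{known} applies.

It remains to exclude rank two. In that case $P$ and $Q$ are scalar, so only the last term of~\eqref{block} survives. Choose non-zero vectors $x_0\in\ker C$, $y_0\in\ker C^*$ and $z=C^*y$. For all $s\in\R$,
$$0\leq\delta(x_0+z,\,y+sy_0)=-\lb C[x_0,z],[Cz,y]\rb-s\,\lb C[x_0,z],[Cz,y_0]\rb.$$
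The vectors $z$ and $[x_0,z]$ form a basis of $x_0^\perp$, which $C$ maps isomorphically onto $y_0^\perp$. So $C[x_0,z]$, $Cz$ and $y_0$ form a basis of $\mg_2$. The coefficient of $s$ is a non-zero multiple of their determinant, so the inequality fails for some $s$.
\end{proof}

For Theorem~\ref{Th2} we need an invariant abelian subalgebra, which the next statement provides. It is \cite[Theorem 4.4]{T}.

\begin{theorem}\label{plane}
Some $\Psi$-invariant mixed plane contains a non-zero vector of $\mp_0$.
\end{theorem}

\begin{proof}
If $\Psi$ has a non-zero singular eigenvector, then $\mg$ is a sum of three invariant mixed planes by Theorem~\ref{Th1} and Lemma~\ref{known}, and $a_0$ is an eigenvalue on one of them. So assume that $\mp_0\cap\mg_1=\mp_0\cap\mg_2=0$, and let $U\neq0$ be the projection of $\mp_0$ to $\mg_1$.

Given $x\in U$, choose $y\in\mg_2$ with $x+y\in\mp_0$. Since $x+y$ commutes with $x$, Lemma~\ref{low} gives
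\begin{equation}\label{key}
[x+y,\Psi x]=[x,Px]+[y,Cx]\in\mp_0.
\end{equation}
In particular, $[x,Px]\in U$ for every $x\in U$.

It follows that $[x,Px]=0$ for some non-zero $x\in U$. If $\dim U=3$, take an eigenvector of $P$. If $\dim U=2$, take $x\neq0$ in $U$ with $Px\in U$, which is a single linear condition. If $\dim U=1$, take any $x\neq0$ in $U$. In the last two cases $[x,Px]$ is orthogonal to $U$ as well as contained in it, so it is zero.

For this $x$, \eqref{key} says that $[y,Cx]\in\mp_0\cap\mg_2=0$. Also $y\neq0$, because $\mp_0\cap\mg_1=0$. Hence $Px\in\R x$ and $Cx\in\R y$. The mixed plane $\spn\{x,y\}$ thus contains both $\Psi x$ and $\Psi(x+y)=a_0(x+y)$, so it is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
We finish as in~\cite{T}. Let unit vectors $A_1\in\mg_1$ and $B_1\in\mg_2$ span an invariant mixed plane. Its orthogonal complement is also invariant, so $C$ maps $\mg_1\cap A_1^\perp$ into $\mg_2\cap B_1^\perp$. The singular value decomposition of this restriction gives orthonormal bases $\{A_2,A_3\}$ and $\{B_2,B_3\}$ of these two planes with $CA_i\in\R B_i$. Then $\lb\Psi A_2,B_3\rb=\lb\Psi A_3,B_2\rb=0$, which accounts for the remaining zeros of the matrix.
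\end{proof}

\end{document}
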